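\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{model}{Model}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Ms}{\bm M^\star}
\newcommand{\De}{\bm\Delta}
\newcommand{\sT}{\mathsf T}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sF}{\mathsf F}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Parameterized Matrix Completion Has No Spurious Local Minima\\ at the Intrinsic Sample Size}
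\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prior information in matrix completion can often be encoded by making the two factors linear in a parameter $\bm\theta\in\R^d$. Chen, Li and Ma proved that, under their condition of correlated parametric factorization, every local minimum of the resulting objective is accurate. Their sample size is of order $nr^2+nr\log n$ however small $d$ is. We replace it by a sample size that does not involve the ambient dimension $n$. For bounded condition number and incoherence, order $d\log^2d$ entries suffice whenever the parameterization, closed under the rotations that it permits, is incoherent. An explicit example shows that both logarithms are necessary. For subspace constraints of dimension $s$, order $rs\log s$ entries suffice, which is the information-theoretic limit. The dependence on the condition number $\kappa$ is quadratic for the original quartic penalty. Raising the exponent of the penalty reduces it to $\kappa$ up to logarithms, and we show that a factor $\kappa$ is necessary for every exponent.
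\end{abstract}

\section{Introduction}

In matrix completion one estimates a rank-$r$ matrix $\Ms\in\R^{n_1\times n_2}$ from the entries of $\bm M=\Ms+\bm N$ on a random set $\Omega$, where $\bm N$ is noise. Let $p$ be the sampling rate and $m=pn_1n_2$ the nominal sample size. We study the objective
\begin{equation}\label{eq:f}
f(\bm X,\bm Y)=\frac1{2p}\|\mathcal P_\Omega(\bm X\bm Y^\top-\bm M)\|_F^2+\frac18\|\bm X^\top\bm X-\bm Y^\top\bm Y\|_F^2+\gamma\big(G_{\alpha_1}(\bm X)+G_{\alpha_2}(\bm Y)\big),
\end{equation}
where $\bm X,\bm Y$ have $r$ columns, $\mathcal P_\Omega$ sets the unobserved entries to zero, and
\[
G_\alpha(\bm X)=\alpha^2\sum_i\big(\|\bm X_{i,\cdot}\|_2/\alpha-1\big)_+^q,\qquad q\ge4 .
\]
For $q=4$, $\alpha_1=\alpha_2=\alpha$ and $\gamma=\lambda\alpha^2$, this is the objective of \cite{GJZ,CLM}. Structure is imposed through linear maps $\bm X(\bm\theta),\bm Y(\bm\theta)$, and one minimizes
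\begin{equation}\label{eq:ft}
\tilde f(\bm\theta)=f(\bm X(\bm\theta),\bm Y(\bm\theta)),\qquad \bm\theta\in\R^d .
\end{equation}
The leading example is subspace-constrained, or inductive, matrix completion:
\begin{equation}\label{eq:sub}
\bm X(\bm\theta)=\widetilde{\bm U}\bm\Theta_A,\qquad \bm Y(\bm\theta)=\widetilde{\bm V}\bm\Theta_B .
\end{equation}
Here the known matrices $\widetilde{\bm U},\widetilde{\bm V}$ have $s_1$ and $s_2$ orthonormal columns, and $d=r(s_1+s_2)$.

This framework is due to Chen, Li and Ma \cite{CLM}. For $n_1=n_2=n$, incoherence $\mu$ and condition number $\kappa$, their main theorem controls all local minima of \eqref{eq:ft} when
\begin{equation}\label{eq:old}
m\gtrsim\mu rn\log n+\kappa^2\mu^2r^2n .
\end{equation}
The parameterization does not appear in \eqref{eq:old}. Their simulations show that smaller subspaces need fewer samples, and they leave the corresponding theory open. The natural hope is that, for a well-conditioned and incoherent problem, order $d\log d$ entries always suffice. We determine how much of this is true.

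\begin{itemize}
\item We attach to a parameterization an effective dimension $D$, of order $d$ in incoherent examples, and a width $k\le r$. For $q=4$ there is no spurious local minimum once
\[
m\gtrsim\kappa^2\mu D\log(2k)\log(2\kappa\mu D).
\]
For $q=4+\log\kappa$, the factor $\kappa^2$ becomes $\kappa\log^4(e\kappa)$.
\item For \eqref{eq:sub}, the width is $k=1$ and $D$ is $r(s_1+s_2)$ times the incoherence of the subspaces. This is optimal for bounded $\kappa$ and $\mu$. Under sub-Gaussian noise, all local minima attain the parametric error rate with no logarithmic loss.
\item In general the hope is false. There are incoherent parameterizations with $\kappa=1$ that have spurious local minima at $m\asymp d\log^2d$, which matches the upper bound. Others have spurious local minima at $m\asymp\kappa d\log\kappa$.
\end{itemize}

\subsection{Related Work}

The geometric analysis of \eqref{eq:f} originates in \cite{GLM,GJZ} and was sharpened in \cite{CL}. We use their device of combining the Hessian and the gradient along an aligned error direction, in the parameterized form given in \cite{CLM}. For unstructured completion, near-optimal sample sizes are now known for Riemannian methods with a special initialization \cite{CLY}; see also \cite{Yan} for nuclear norm minimization. Those results concern particular estimators and do not describe all local minima.

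For subspace constraints, write $s=\max(s_1,s_2)$ and let $\tilde\mu$ bound the incoherence of the subspaces. Convex programs recover $\Ms$ without noise from order $rs$ entries, up to incoherence and logarithmic factors \cite{XJZ,Chen}. Zilber and Nadler \cite{ZN} proved that the landscape is benign when $m\gtrsim\tilde\mu^2s_1s_2\log n$. They need no penalty and no assumption on $\mu$ or $\kappa$, but at that sample size the entire $s_1\times s_2$ core matrix is determined linearly. Yang and Ma \cite{YM} recently proved that spectrally initialized projected gradient descent succeeds, with noise, when $m\gtrsim\kappa^2\mu^2r^2\tilde\mu s\log n$. Our requirement is smaller by a factor $\mu r$ and covers every second-order critical point.

McRae \cite{McRae} showed that a landscape analysis needs an upper isometry bound only on the tangent space at $\Ms$, and applied this to independent sub-Gaussian rank-one measurements. Lemma~\ref{lem:K} rests on the same observation. As he points out, the lower isometry that his theorem assumes fails for matrix completion. Most of our work goes into a substitute that holds on rows of moderate norm, and into the treatment of the other rows.

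The substitute is proved by sample compression \cite{LW}, with a potential built from the log-determinant regularizer of online matrix prediction \cite{Chr,MHT}. Burstein, Iosevich and Krause \cite{BIK} use entropic descent in a related way to prove restricted isometry for Fourier measurements. Our $\log^2$ lower bound adapts the second moment argument of \cite{BLLMR} for subsampled Walsh matrices. It uses quadratic phases, that is, stabilizer states, which also appear in the lower bounds of \cite{Gross}.

\subsection{Notation}

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norms, and $\|\cdot\|_{2,\infty}$ for the largest row norm. Vertical stacking is written $[\bm X;\bm Y]$, and $\bm Z(\bm\theta)=[\bm X(\bm\theta);\bm Y(\bm\theta)]$. We put
\[
\ip{\bm H}{\bm H'}_\Omega=p^{-1}\ip{\mathcal P_\Omega\bm H}{\bm H'},\qquad \|\bm H\|_\Omega^2=\ip{\bm H}{\bm H}_\Omega .
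\]
The letters $C,c$ denote positive absolute constants. They may change between occurrences unless they carry a subscript.

\subsection{Organization of the Paper}

Section~\ref{sec:main} states the meta-theorem, its consequences and the lower bounds. Section~\ref{sec:proofs} proves them, relying on three lemmas established in the appendices. Section~\ref{sec:disc} lists what remains open.

\section{Main Results}\label{sec:main}

\subsection{Assumptions}

The two assumptions and the two sampling models are those of \cite{CLM}. Call $[\bm U;\bm V]$, with $r$ columns, a \emph{balanced factorization} if $\bm U\bm V^\top=\Ms$ and $\bm U^\top\bm U=\bm V^\top\bm V$.

\begin{assumption}[Linearity]\label{a:lin}
The map $\bm Z:\R^d\to\R^{(n_1+n_2)\times r}$ is linear.
\end{assumption}

\begin{assumption}[Correlated parametric factorization]\label{a:cpf}
For each $\bm\theta$ there is a $\bm\xi$ such that $\bm Z(\bm\xi)$ is a balanced factorization and $\bm Z(\bm\theta)^\top\bm Z(\bm\xi)$ is symmetric positive semidefinite.
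\end{assumption}

\begin{model}\label{m:1}
The entries belong to $\Omega$ independently, each with probability $p$.
\end{model}

\begin{model}\label{m:2}
Here $n_1=n_2=n$. The pairs $\{(i,j),(j,i)\}$ with $i<j$ are observed independently with probability $p$, and the diagonal is unobserved.
\end{model}

Let $\Ms=\bm U^\star\bm\Lambda\bm V^{\star\top}$ be a reduced SVD with singular values $\sigma_1\ge\dots\ge\sigma_r>0$, and set
\[
\kappa=\frac{\sigma_1}{\sigma_r},\qquad \mu=\max\Big\{\frac{n_1}r\|\bm U^\star\|_{2,\infty}^2,\ \frac{n_2}r\|\bm V^\star\|_{2,\infty}^2\Big\}.
\]
Fix a balanced factorization $\bm W=[\bm U;\bm V]$ in the range of $\bm Z$. Since $(\bm U\bm U^\top)^2=\Ms\bm M^{\star\top}$, and similarly for $\bm V$, the matrix $\bm W\bm W^\top$ is determined by $\Ms$. Hence the balanced factorizations are exactly the matrices $\bm W\bm O$ with $\bm O$ orthogonal, and
\begin{equation}\label{eq:rows}
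\|\bm U\|_{2,\infty}^2\le\mu r\sigma_1/n_1,\qquad\|\bm V\|_{2,\infty}^2\le\mu r\sigma_1/n_2 .
\end{equation}
Let $\mathcal O$ be the set of orthogonal $\bm O$ for which $\bm W\bm O$ is in the range of $\bm Z$.

\begin{definition}\label{def:env}
Let $k$ divide $r$, and let $\mathcal L$ be a subspace of $\R^{(n_1+n_2)\times k}$. Let $\mathcal V$ be the space of matrices with $r$ columns whose $r/k$ consecutive blocks of $k$ columns all lie in $\mathcal L$. We call $\mathcal L$ an \emph{envelope of width $k$} if $\bm Z(\bm\theta)\bm O^\top\in\mathcal V$ for all $\bm\theta$ and all $\bm O\in\mathcal O$. Let $\ell_1$ and $\ell_2$ be the maxima of
$\sup_{\bm E\in\mathcal L\setminus\{\bm 0\}}\|\bm E_{i,\cdot}\|_2^2/\|\bm E\|_F^2$
over the first $n_1$ and the last $n_2$ rows, respectively. The \emph{effective dimension} is
\begin{equation}\label{eq:D}
D=r(n_1\ell_1+n_2\ell_2).
\end{equation}
\end{definition}

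An envelope always exists: $\mathcal L=\R^{n_1+n_2}$ has $k=1$ and $D=r(n_1+n_2)$. If the range of $\bm Z$ is invariant under the maps $\bm Z\mapsto\bm Z\bm O^\top$, $\bm O\in\mathcal O$, then it is itself an envelope of width $r$.

Summing over rows gives $D\ge r$. Moreover, the row evaluation maps on $\mathcal L$ have rank at most $k$, and their squared Frobenius norms sum to $\dim\mathcal L$. Therefore $D\ge\dim\mathcal V$. The ratio $D/\dim\mathcal V$ is the incoherence of the envelope.

\subsection{A Meta-Theorem}

We measure the noise by
\[
\eta=\sup\Big\{\frac{|\ip{\bm H}{\bm N}_\Omega|}{\|\bm H\|_F+\|\bm H\|_\Omega}:\ \bm H=\bm X(\bm\theta_1)\bm Y(\bm\theta_2)^\top\ne\bm0\Big\}.
\]
The error bound in \cite{CLM} is $C\sqrt r\,\psi/p$, where $\psi=\sup_{\bm\theta_1,\bm\theta_2}\|\bm P_{\bm X(\bm\theta_1)}\mathcal P_\Omega(\bm N)\bm P_{\bm Y(\bm\theta_2)}\|$ and $\bm P_{\bm X}$ projects onto the column space of $\bm X$. Since $\|\bm H\|_*\le\sqrt r\|\bm H\|_F$, we always have $\eta\le\sqrt r\,\psi/p$.

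\begin{theorem}\label{thm:main}
Let Assumptions~\ref{a:lin} and~\ref{a:cpf} hold, and fix an envelope of width $k$ and effective dimension $D$. Let $q\ge4$, $\rho\ge1$, $0<\delta\le1/2$, $0<\gamma\le\sigma_r/200$, and
\begin{equation}\label{eq:alpha}
\alpha_i\ge10\sqrt{\mu r\sigma_1/n_i},\qquad i=1,2 .
\end{equation}
Put
\[
\bar\mu=\max_{i=1,2}\frac{n_i\alpha_i^2}{100\,r\sigma_1},\qquad
\Xi=C_1q^4\,\kappa\bar\mu\,\Big(\frac{\rho\sigma_1}{\gamma}\Big)^{2/(q-2)} .
\]
Suppose that $\Omega$ follows Model~\ref{m:1}, or Model~\ref{m:2} with $n\ge\Xi r$, and that
\begin{equation}\label{eq:rate}
m\ge\Xi D\log(2k)\log(\Xi D/\delta).
\end{equation}
Then the following holds on an event that depends only on $\Omega$ and has probability at least $1-\delta$. For every noise matrix with $\min\{\eta/\sigma_1,\sqrt r\}\le\rho$, every $\hat{\bm\theta}$ with $\nabla\tilde f(\hat{\bm\theta})=\bm0$ and $\nabla^2\tilde f(\hat{\bm\theta})\succeq\bm0$ satisfies
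\[
\|\bm X(\hat{\bm\theta})\bm Y(\hat{\bm\theta})^\top-\Ms\|_F\le C_2\,q\,\eta .
\]
In particular, when $\bm N=\bm0$, every local minimum recovers $\Ms$ exactly.
\end{theorem}

By \emph{standard tuning} we mean $\gamma=\sigma_r/200$ and equality in \eqref{eq:alpha}, so that $\bar\mu=\mu$. Decreasing $\gamma$ or increasing $\alpha_i$ by constant factors only changes constants. Under standard tuning the theorem reads as follows.
\begin{center}
\begin{tabular}{llll}
\hline
$q$ & $\rho$ & admissible noise & order of $\Xi$\\
\hline
$4$ & $1$ & $\eta\le\sigma_1$ & $\kappa^2\mu$\\
$4$ & $\sqrt r$ & arbitrary & $\kappa^2\mu\sqrt r$\\
$4+\log\kappa$ & $1$ & $\eta\le\sigma_1$ & $\kappa\mu\log^4(e\kappa)$\\
$4+\log(\kappa r)$ & $\sqrt r$ & arbitrary & $\kappa\mu\log^4(e\kappa r)$\\
\hline
\end{tabular}
\end{center}
For random noise, $\eta$ is governed by the number of parameters alone.

\begin{lemma}\label{lem:noise}
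Suppose that $\bm N$ is independent of $\Omega$ and that $\mathbb E e^{\ip{\bm H}{\bm N}}\le e^{\varsigma^2\|\bm H\|_F^2/2}$ for all $\bm H$. Under Assumption~\ref{a:lin}, with probability at least $1-\delta$,
\[
\eta^2\le C\varsigma^2\,\big(d+\log(1/\delta)\big)/p .
\]
\end{lemma}

\subsection{Nonconvex Subspace-Constrained Matrix Completion}

If the column and row spaces of $\Ms$ lie in those spanned by $\widetilde{\bm U}$ and $\widetilde{\bm V}$, then \eqref{eq:sub} satisfies Assumption~\ref{a:cpf} \cite[Lemma 2.2]{CLM}. The direct sum of the two subspaces is an envelope of width one, with
\[
D=r(\tilde\mu_1s_1+\tilde\mu_2s_2),\qquad \tilde\mu_1=\frac{n_1}{s_1}\|\widetilde{\bm U}\|_{2,\infty}^2,\quad\tilde\mu_2=\frac{n_2}{s_2}\|\widetilde{\bm V}\|_{2,\infty}^2 .
\]
Lemma~\ref{lem:noise} and Theorem~\ref{thm:main}, with $\rho$ an absolute constant, give the following.

\begin{corollary}\label{cor:sub}
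Consider \eqref{eq:sub} under Model~\ref{m:1}, with $q=4$ and standard tuning. Let the noise be as in Lemma~\ref{lem:noise}, and suppose that
\[
m\ge C\kappa^2\mu D\log(\kappa\mu D/\delta),\qquad \varsigma^2\big(r(s_1+s_2)+\log(1/\delta)\big)\le p\sigma_1^2 .
\]
Then, with probability at least $1-2\delta$, the estimate $\widehat{\bm M}$ given by any local minimum satisfies
\[
\|\widehat{\bm M}-\Ms\|_F^2\le C\varsigma^2\,\frac{r(s_1+s_2)+\log(1/\delta)}{p}.
\]
\end{corollary}

The coupon collector argument of \cite{CT} shows that this sample size is optimal for bounded $\kappa$ and $\mu\le\sqrt s$. Let both subspaces be spanned by the indicators of $s$ equal groups. Let $\Ms$ consist of $r$ diagonal blocks of ones, each spanning $s/(\mu r)$ groups, and zeros elsewhere. For $p\le1/2$, each of the $s/\mu$ nonzero row groups independently has no observation in its block with probability at least $e^{-2m/(\mu rs)}$. If $m\le\frac14\mu rs\log(s/\mu)$ and $s/\mu\to\infty$, such a group exists with probability tending to one. Changing its sign preserves the data, $\mu$ and $\kappa$.

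\subsection{Implications for PSD and Skew-Symmetric Matrix Completion}

The parameterizations $\bm X=\bm Y=\bm\Theta$, and $\bm X=[\bm\Theta_A,-\bm\Theta_B]$, $\bm Y=[\bm\Theta_B,\bm\Theta_A]$, satisfy Assumption~\ref{a:cpf} for positive semidefinite and skew-symmetric $\Ms$, respectively \cite[Section 2.3 and Lemma 2.4]{CLM}. Take $\mathcal L=\R^{2n}$, so that $D=2nr$. The condition $n\ge\Xi r$ then follows from \eqref{eq:rate} and $p\le1$.

With $\delta=n^{-3}$ and $\eta\le\sigma_1$, it suffices that $p\gtrsim\kappa^2\mu r\log n/n$ for $q=4$, or $p\gtrsim\kappa\log^4(e\kappa)\,\mu r\log n/n$ for $q=4+\log\kappa$. The term quadratic in $\mu r$ has disappeared from \eqref{eq:old}. In these two examples, \eqref{eq:old} can still be the weaker requirement when $\mu r\ll\log n$ and $\kappa$ is unbounded.

\subsection{Lower Bounds}

The next theorem shows that the factor $\log(2k)$, one factor $\kappa$, and the rotations in Definition~\ref{def:env} cannot be removed.

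\begin{theorem}\label{thm:lower}
In each case below there is a sequence of noiseless instances, satisfying Assumptions~\ref{a:lin} and~\ref{a:cpf} with $n_1=n_2$ and $\mu\le2$, with the following property. Under Model~\ref{m:1}, with probability tending to one, some $\bm\theta$ with $\bm X(\bm\theta)\bm Y(\bm\theta)^\top\ne\Ms$ is a local minimum of $\tilde f$ for all $q\ge4$, all $\gamma\ge0$ and all $\alpha_1,\alpha_2$ obeying \eqref{eq:alpha}.
\begin{enumerate}
\item[(a)] $\kappa=1$, $r\to\infty$, $d=2r+1$, the range of $\bm Z$ is an envelope of width $r$ with $D=4r$, and $m\asymp D\log^2D$.
\item[(b)] $r=2$, $\kappa\to\infty$ through the integers, there is an envelope of width one with $D=12j\kappa\asymp d$, and $m\asymp\kappa D\log\kappa$. The integer $j\ge1$ is arbitrary.
\item[(c)] $\kappa=1$, $r\to\infty$, $d=r^2+1$, formula \eqref{eq:D} applied to the range of $\bm Z$ itself gives at most $3d$, and $m\asymp d^{3/2}/\log d$.
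\end{enumerate}
\end{theorem}

For bounded $\kappa$ and $\mu$ and a fixed failure probability, the worst-case sample size as a function of $D$ is therefore of exact order $D\log^2D$. Among envelopes of width one it is of exact order $D\log D$.

\section{Proofs}\label{sec:proofs}

\subsection{An Auxiliary Function}

Let $\De=[\bm A;\bm B]$ and $\bm J=\operatorname{diag}(\bm I_{n_1},-\bm I_{n_2})$. Put $\bm T=\bm U\bm B^\top+\bm A\bm V^\top$ and $\bm Q=\bm A\bm B^\top$. To treat the loss and the balancing term together, define the pairs
\[
\sT=\sT(\De)=\big(\bm T,\ \tfrac12(\bm W^\top\bm J\De+\De^\top\bm J\bm W)\big),\qquad
\sQ=\sQ(\De)=\big(\bm Q,\ \tfrac12\De^\top\bm J\De\big).
\]
Pairs carry the Euclidean inner product and norm $\|\cdot\|_F$, and we set $\|(\bm H,\bm H')\|_\Omega^2=\|\bm H\|_\Omega^2+\|\bm H'\|_F^2$.

Write $\bm\Sigma=\bm W^\top\bm W$, $\bm S=\bm W^\top\De$ and $\bm G=\De^\top\De$. Expanding, with $\bm U^\top\bm U=\bm V^\top\bm V=\bm\Sigma/2$, gives
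\begin{equation}\label{eq:id}
2\|\sT\|_F^2=\ip{\bm\Sigma}{\bm G}+\tr(\bm S^2)+\|\bm W^\top\bm J\De\|_F^2,\qquad
2\ip{\sT}{\sQ}=\ip{\bm S}{\bm G},\qquad 2\|\sQ\|_F=\|\bm G\|_F .
\end{equation}
Call $\De$ \emph{aligned} if $\bm\Sigma+\bm S$ is symmetric positive semidefinite. Then $\tr(\bm S^2)=\|\bm S\|_F^2$, and so
\begin{equation}\label{eq:Tlow}
\sigma_r\|\De\|_F^2\le\|\bm U\bm B^\top\|_F^2+\|\bm A\bm V^\top\|_F^2=\tfrac12\ip{\bm\Sigma}{\bm G}\le\|\sT\|_F^2 .
\end{equation}

Let $\varphi(s)=f(\bm W+s\De)$. Our auxiliary function is
\[
K(\De)=\varphi''(1)-b\,\varphi'(1),\qquad b=3q .
\]
The papers \cite{GJZ,CL,CLM} use $b=4$. The larger multiplier is what permits steeper penalties. Set
\[
a=2(b-3),\qquad \nu=\frac{3(b-2)}{4(b-3)}\in(0,1),\qquad a'=a\nu^2-(b-1)=\frac{b^2-4b+12}{8(b-3)}\in(0,b),
\]
and $\sF=\sQ+\nu\sT$.

\begin{lemma}\label{lem:K}
We have $K=K_1+K_2+K_3$, where $K_2$ is the contribution of the row penalty and
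\[
K_1=a'\|\sT\|_\Omega^2-a\|\sF\|_\Omega^2,\qquad K_3=\ip{b\bm T+(2b-2)\bm Q}{\bm N}_\Omega .
\]
\end{lemma}

\begin{proof}
Apart from the penalty and a constant, $\varphi(s)=\frac12\|s\sT+s^2\sQ\|_\Omega^2-\ip{s\bm T+s^2\bm Q}{\bm N}_\Omega$. The second term contributes $K_3$. The first contributes $(1-b)\|\sT\|_\Omega^2+(6-3b)\ip{\sT}{\sQ}_\Omega+(6-2b)\|\sQ\|_\Omega^2$, which equals $K_1$.
\end{proof}

Given $R\ge3$, call a row of $\bm A$ \emph{heavy} if its norm exceeds $R\alpha_1$, and a row of $\bm B$ heavy if its norm exceeds $R\alpha_2$. Let $h$ be the sum of the squared norms of all heavy rows. Let $\Pi$ be the projection on pairs that sets entry $(i,j)$ of the first component to zero whenever $\bm A_{i,\cdot}$ or $\bm B_{j,\cdot}$ is heavy. Put
\[
x=\|\Pi\sQ\|_F,\qquad y=\ip{\sT}{\Pi\sQ},\qquad \cE=\|\sT\|_F^2+x^2 .
\]

\subsection{Proof of Theorem~\ref{thm:main}}

Let $L=\log(2k)\log(m/\delta)$. Define $\beta=\bar\mu\sigma_1DL/m$ under Model~\ref{m:1}, and $\beta=\bar\mu\sigma_1(DL/m+r/n)$ under Model~\ref{m:2}. When equality holds in \eqref{eq:rate}, we have $\log(m/\delta)\le3\log(\Xi D/\delta)$ because $k\le D$. Since $m/\log(m/\delta)$ is increasing from that point on,
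\begin{equation}\label{eq:beta}
\beta\le4\bar\mu\sigma_1/\Xi .
\end{equation}
The next three lemmas are proved in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:samp}
Fix $0<\eps\le1/2$. With probability at least $1-\delta$, for all $\De\in\mathcal V$ and all $R\ge3$,
\begin{align}
\|\bm H\|_\Omega^2&\le(1+\eps)\|\bm H\|_F^2+C\eps^{-1}\beta\|\De\|_F^2\quad\text{for }\bm H\in\{\bm U\bm B^\top,\bm A\bm V^\top,\bm T\},\label{eq:up}\\
\|\sF\|_\Omega^2&\ge(1-\eps)\|\Pi\sF\|_F^2-C\eps^{-3}\beta R^2\|\De\|_F^2 .\label{eq:low}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:pen}
For all $\De$ and $R\ge3$, we have $K_2\le6\gamma\|\De\|_F^2-\gamma(R/2)^{q-2}h$.
\end{lemma}

\begin{lemma}\label{lem:heavy}
Let $\De$ be aligned, $R\ge3$ and $0<\eps\le1/2$. Put $\err=\eps\cE+\eps^{-3}\sigma_1h$. Then
\begin{enumerate}
\item[(i)] $\|\bm G\|_F\le2x+2h$;
\item[(ii)] $\|\sT-\Pi\sT\|_F^2\le C\,\err$;
\item[(iii)] $\|\sT\|_F^2+(1+u)y+\frac{u^2}2x^2\ge-C\,\err$ for all $u\in[0,2]$.
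\end{enumerate}
\end{lemma}

We work on the event of Lemma~\ref{lem:samp} with $\eps=c_0/q$, where $c_0$ is chosen below. Let $\hat{\bm\theta}$ be as in the theorem and let $\bm\xi$ be given by Assumption~\ref{a:cpf}. Then $\bm Z(\bm\xi)=\bm W\bm O$ for some $\bm O\in\mathcal O$. The matrix $\De=\bm Z(\hat{\bm\theta}-\bm\xi)\bm O^\top$ lies in $\mathcal V$ and is aligned. As $f$ is invariant under right rotations, $\varphi(s)=\tilde f(\bm\xi+s(\hat{\bm\theta}-\bm\xi))$. Hence $K(\De)\ge0$.

\paragraph{The term $K_1$.}
Expanding $\|\Pi\sF\|_F^2$ gives
\[
a'\|\sT\|_F^2-a\|\Pi\sF\|_F^2=-\big(3\|\sT\|_F^2+6y+2x^2\big)-(b-4)\big(\|\sT\|_F^2+3y+2x^2\big)+a\nu^2\|\sT-\Pi\sT\|_F^2 .
\]
The first bracket equals $\frac{14}5\big(\|\sT\|_F^2+\frac{15}7y+\frac{32}{49}x^2\big)+\frac15\|\sT\|_F^2+\frac6{35}x^2$. By Lemma~\ref{lem:heavy}(ii), and (iii) with $u=8/7$ and $u=2$, the display is at most $-\cE/6+Cq\,\err$.

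Now apply \eqref{eq:up} to $\bm T$, and \eqref{eq:low} to a fraction $1-\eps$ of $a\|\sF\|_\Omega^2$. Since $\|\Pi\sF\|_F^2\le2\cE$, we obtain
\[
K_1\le-\cE/6-\eps a\|\sF\|_\Omega^2+Cq\,\err+Cq\eps^{-3}\beta R^2\|\De\|_F^2 .
\]
Fix $c_0$ small enough. Together with Lemma~\ref{lem:pen} and $K\ge0$, this gives, for every $R\ge3$,
\begin{equation}\label{eq:master}
\frac{\cE}7+c_0\|\sF\|_\Omega^2+\big(\gamma(R/2)^{q-2}-C_3q^4\sigma_1\big)h\le\big(6\gamma+C_3q^4\beta R^2\big)\|\De\|_F^2+K_3 .
\end{equation}

\paragraph{The term $K_3$.}
For $C_1$ large, \eqref{eq:beta} gives $\beta/\eps\le\sigma_r$. By \eqref{eq:Tlow} and \eqref{eq:up}, both the $F$-norm and the $\Omega$-norm of $\bm U\bm B^\top$, $\bm A\bm V^\top$ and $\bm T$ are then at most $C\sqrt{\cE}$. Also $\|\bm Q\|_\Omega\le\|\sF\|_\Omega+\|\bm T\|_\Omega$, while \eqref{eq:id} and Lemma~\ref{lem:heavy}(i) give $\|\bm Q\|_F\le x+h$. Each of $\bm U\bm B^\top$, $\bm A\bm V^\top$ and $\bm Q$ has the form $\bm X(\bm\theta_1)\bm Y(\bm\theta_2)^\top$, because $\bm O$ cancels in the product. Therefore
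\begin{equation}\label{eq:K3}
K_3+\eta\|\bm G\|_F\le C_4q\eta\big(\sqrt{\cE}+\|\sF\|_\Omega+h\big).
\end{equation}

\paragraph{Choice of $R$.}
Let $\bar\sigma=\max\{\sigma_1,\eta\}$ and
\[
R=3\big((C_3+C_4+1)\,q^4\bar\sigma/\gamma\big)^{1/(q-2)}\ge3 .
\]
We have $q^{8/(q-2)}\le256$ and $2/(q-2)\le1$. So for $C_1$ large, \eqref{eq:beta} yields
\[
C_3q^4\beta R^2\le\frac{\sigma_r}{100}\max\Big\{1,\frac{\eta}{\rho\sigma_1}\Big\}.
\]
If $\eta\le\rho\sigma_1$, then $C_3q^4\beta R^2\|\De\|_F^2\le\cE/100$ by \eqref{eq:Tlow}. Otherwise $\rho\ge\sqrt r$ by hypothesis, and the same term is at most $\eta\tr(\bm G)/\sqrt r\le\eta\|\bm G\|_F$. In addition, $6\gamma\|\De\|_F^2\le3\cE/100$. Thus \eqref{eq:master} and \eqref{eq:K3} give
\[
\frac{\cE}{10}+c_0\|\sF\|_\Omega^2+q^4\bar\sigma h\le C_4q\eta\big(\sqrt{\cE}+\|\sF\|_\Omega\big).
\]
By Young's inequality, the left side is at most $Cq^2\eta^2$. Hence $\sqrt{\cE}\le Cq\eta$ and $h\le C\eta^2/\bar\sigma\le C\eta$. Finally,
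\[
\|\bm X(\hat{\bm\theta})\bm Y(\hat{\bm\theta})^\top-\Ms\|_F=\|\bm T+\bm Q\|_F\le\|\sT\|_F+x+h\le C_2q\eta .
\]
This proves Theorem~\ref{thm:main}.\qed

\subsection{Proof of Lemma~\ref{lem:noise}}

Condition on $\Omega$. Let $\mathcal H$ be the set of unit vectors $\mathcal P_\Omega\bm H/\|\mathcal P_\Omega\bm H\|_F$, where $\bm H=\bm X(\bm\theta_1)\bm Y(\bm\theta_2)^\top$ and $\mathcal P_\Omega\bm H\ne\bm0$. If $\mathcal H$ is empty, then $\eta=0$. Otherwise $\eta\le p^{-1/2}\sup_{\bm u\in\mathcal H}|\ip{\bm u}{\bm N}|$.

By Warren's theorem \cite{Warren}, $l\ge2d$ quadratic polynomials in $2d$ variables have at most $(Cl/d)^{2d}$ sign patterns. Hence the half-spaces $\{\bm g:\ip{\bm u}{\bm g}>0\}$, $\bm u\in\mathcal H$, form a class of VC dimension at most $Cd$. Their indicators therefore have $\eps$-covering numbers at most $(2/\eps)^{Cd}$ in $L^2$ of any probability measure \cite[Theorem 8.3.18]{Ver}.

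Under the standard Gaussian measure, the squared $L^2$ distance between two such indicators is the angle between the normals divided by $\pi$. So $\mathcal H$ has Euclidean covering numbers at most $(C/\eps)^{Cd}$, and its entropy integral is at most $C\sqrt d$. Dudley's inequality \cite[Theorem 8.1.6]{Ver} bounds the supremum by $C\varsigma(\sqrt d+\sqrt{\log(2/\delta)})$ with probability at least $1-\delta$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{A construction common to (a) and (b).}
Let
\[
\bm Z=a_0[\bm U_0;\bm U_0]+a_1[\bm U_1;\bm U_1]+[\bm E_X;\bm E_Y],\qquad \Ms=\bm U_0\bm U_0^\top+\bm U_1\bm U_1^\top,
\]
where $a_0,a_1\in\R$ and $\bm E=[\bm E_X;\bm E_Y]$ ranges over a subspace. The three summands occupy disjoint sets of rows, and the columns occupied by the first are disjoint from those of the other two. In (a) the first summand is absent. Assumption~\ref{a:cpf} holds: replace each $a_i$ by its sign, with $\operatorname{sign}0=1$, and $\bm E$ by zero.

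Suppose that some $\bm E^\circ$ has row norms at most $10\sqrt{\mu r\sigma_1/n}$ and satisfies
\begin{gather}
\mathcal P_\Omega(\bm E_X\bm E_Y^\top)=\bm0,\qquad \bm E_X^\top\bm E_X=\bm E_Y^\top\bm E_Y=4\bm U_1^\top\bm U_1,\label{eq:c1}\\
\|\bm U_1\bm E_Y^\top\|_\Omega^2+\|\bm E_X\bm U_1^\top\|_\Omega^2>2\|\bm U_1\bm U_1^\top\|_\Omega^2 .\label{eq:c2}
\end{gather}
By the disjointness of the supports, at every parameter value
\[
2\tilde f\ge(1-2a_1^2)\|\bm U_1\bm U_1^\top\|_\Omega^2+a_1^2\big(\|\bm U_1\bm E_Y^\top\|_\Omega^2+\|\bm E_X\bm U_1^\top\|_\Omega^2\big).
\]
Equality holds at $(a_0,a_1,\bm E)=(1,0,\bm E^\circ)$. As \eqref{eq:c2} is an open condition, this point is a local minimum, and it does not recover $\Ms$.

Below we choose $\bm E^\circ$ satisfying \eqref{eq:c1} using only the observations in the block that supports $\bm E_X\bm E_Y^\top$. The three matrices in \eqref{eq:c2} lie in other blocks. Each of them will have nonzero entries of a single magnitude, and the expected number of these that are observed will tend to infinity. By Chebyshev's inequality, each $\Omega$-norm is then $1+o(1)$ times the Frobenius norm with probability tending to one. By \eqref{eq:c1}, the left side of \eqref{eq:c2} is then $4+o(1)$ times the right side. So it remains to obtain \eqref{eq:c1}.

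\paragraph{Part (a).}
Let $r=4^g$ and index the columns by $z\in\mathbb F_2^{2g}$. Fix any integer $t\ge1$ and let $n=2rt$. The nonzero rows of $\bm U_1$ are the $r$ standard basis vectors. For parameters $\phi,\phi'\in\R^r$, the rows of $\bm E_X$ and of $\bm E_Y$ are, respectively,
\[
\big(\phi(u+z)\big)_z\quad(u\in\mathbb F_2^{2g}),\qquad\qquad \big((-1)^{v\cdot z}\phi'(z)\big)_z\quad(v\in\mathbb F_2^{2g}).
\]
Every row of these three matrices is repeated $t$ times. Then $\sigma_1=\sigma_r=t$, $\mu=2$ and $\mathcal O=\{\pm\bm I\}$. Since $\|\bm Z\|_F^2=rt(2a_1^2+\|\phi\|_2^2+\|\phi'\|_2^2)$, we have $\ell_1=\ell_2=1/(rt)$ and $D=4r$.

For $P\in GL_g(\mathbb F_2)$ and $z=(z_1,z_2)$, take
\[
\phi(z)=\phi'(z)=\frac2{\sqrt r}(-1)^{z_1\cdot Pz_2},\qquad \widehat P=\begin{pmatrix}0&P\\P^\top&0\end{pmatrix}.
\]
The quadratic form $\mathfrak q(z)=z_1\cdot Pz_2$ satisfies $\mathfrak q(u+z)=\mathfrak q(u)+\mathfrak q(z)+z\cdot\widehat Pu$. Orthogonality of characters now gives $\bm E_X^\top\bm E_X=\bm E_Y^\top\bm E_Y=4t\bm I$. It also shows that the $t\times t$ cell $(u,v)$ of $\bm E_X\bm E_Y^\top$ vanishes unless $v=\widehat Pu$. The row norms are $2$, below the allowed value $10$.

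Let $\lambda=g^2/4$ and define $p$ by $(1-p)^{rt^2}=e^{-\lambda}$. Then $prt^2\sim\lambda$ and $m\sim rg^2\asymp D\log^2D$. Let $Y$ count the matrices $P$ for which all $r$ cells $(u,\widehat Pu)$ are unobserved. Each $P$ is counted with probability $e^{-\lambda}$, and $P,P'$ share $r4^{-\operatorname{rank}(P+P')}$ cells. There are at least $2^{g^2}/4$ invertible matrices, and at most $2^{g^2/2}$ matrices of rank at most $g/4$. Consequently
\[
\frac{\mathbb EY^2}{(\mathbb EY)^2}=\operatorname*{avg}_{P,P'}\exp\big(\lambda4^{-\operatorname{rank}(P+P')}\big)\le\exp(\lambda4^{-g/4})+4\cdot2^{-g^2/2}e^{g^2/4}\longrightarrow1 .
\]
Thus $Y>0$, and \eqref{eq:c1} holds for some $P$, with probability tending to one.

\paragraph{Part (b).}
Let $s=j\kappa$, let $t\ge\kappa$ be an integer, and let $n=3st$. The matrix $\bm U_0$ has $st$ rows equal to $(\sqrt\kappa,0)$, and $\bm U_1$ has $st$ rows equal to $(0,1)$. The remaining rows form $s$ groups of size $t$. The matrices $\bm E_X,\bm E_Y$ have zero first column, and their second column is any vector that is constant on each group. Then $\sigma_1=\kappa st$, $\sigma_2=st$, $\mu=3/2$ and $d=2s+2$. The vectors that are constant on the two large blocks and on each group, on each side, form an envelope of width one with $D=12s$.

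Define $p$ by $(1-p)^{jt^2}=\kappa^{-1/2}$, so that $m\asymp\kappa D\log\kappa$. Fix $j$ row groups. The number of column groups having no observation in these rows is binomial with mean $j\sqrt\kappa$. It is therefore at least $j$ with probability tending to one. Give the value $2\sqrt\kappa$ to the $j$ row groups in $\bm E_X$ and to $j$ such column groups in $\bm E_Y$, and zero to all others. Then \eqref{eq:c1} holds, and the row norms are below the allowed value $10\sqrt\kappa$.

\paragraph{Part (c).}
Let $r$ be even and $n=r^2+r/2$. The first $r^2$ rows of $\bm U$ are the standard basis vectors $\bm e_1,\dots,\bm e_r$, each repeated $r$ times. The last $r/2$ rows of $\bm E$ are $\bm e_1,\dots,\bm e_{r/2}$. All other rows of both matrices vanish. Let $\Ms=\bm U\bm U^\top$ and $\bm X=\bm Y=\bm U\bm\Theta+a_1\bm E$, with $\bm\Theta\in\R^{r\times r}$ and $a_1\in\R$. Assumption~\ref{a:cpf} follows from the polar decomposition of $\bm\Theta$. Each row of $\bm Z$ has squared norm at most $\|\bm Z\|_F^2/r$, so \eqref{eq:D} gives at most $2n\le3d$.

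Take $p=1/(r\log r)$. By Chernoff's inequality and a union bound, two things hold with probability tending to one. First, $\mathcal P_\Omega(\bm E\bm E^\top)=\bm0$. Second, for each $j\le r/2$, row $r^2+j$ and column $r^2+j$ together contain at most $r/2$ observations.

On this event, $\mathcal P_\Omega(\bm U\bm\Theta\bm E^\top+\bm E\bm\Theta^\top\bm U^\top)=\bm0$ amounts to at most $r/2$ prescribed zeros in each of the first $r/2$ columns of $\bm\Theta$. These columns can be chosen orthonormal one after another, since fewer than $r$ linear conditions apply at each step. Complete them to an orthogonal $\bm\Theta$ and take $a_1=1$. Then $\tilde f=0$ but $\bm X\bm Y^\top\ne\Ms$.\qed

\section{Discussion}\label{sec:disc}

The sample size needed for a benign landscape in parameterized matrix completion is governed by the effective dimension $D$. For bounded $\kappa$ and $\mu$, its worst-case order is $D\log^2D$ in general and $D\log D$ under subspace constraints.

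Several gaps remain. For the quartic penalty our upper bound has the factor $\kappa^2$ and our lower bound has $\kappa$; we close this gap, up to logarithms, only by changing the exponent. Also for the quartic penalty, noise with $\eta>\sigma_1$ costs a further factor $\min\{\eta/\sigma_1,\sqrt r\}$ in the sample size, and we do not know whether this is necessary. The product $\log(2k)\log D$ is shown to be sharp at $k=1$ and at $k\asymp D$, but it may be improvable in between. Finally, the tuning requires an upper bound on $\mu\sigma_1$ and a lower bound on $\sigma_r$.

\begin{thebibliography}{99}\small
\bibitem{BLLMR} J. B{\l}asiok, P. Lopatto, K. Luh, J. Marcinek and S. Rao. An improved lower bound for sparse reconstruction from subsampled Walsh matrices. arXiv:1903.12135, 2019.
\bibitem{BIK} W. Burstein, A. Iosevich and B. Krause. Fourier ratio and restricted isometry via entropic descent. arXiv:2609.22568, 2026.
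\bibitem{CLY} J.-F. Cai, X. Lu and J. You. Near-optimal nonconvex matrix completion. arXiv:2609.17048, 2026.
\bibitem{CT} E. Cand\`es and T. Tao. The power of convex relaxation: near-optimal matrix completion. \emph{IEEE Trans. Inform. Theory} 56, 2010.
\bibitem{CL} J. Chen and X. Li. Model-free nonconvex matrix completion: local minima analysis and applications in memory-efficient kernel PCA. arXiv:1711.01742, 2017.
\bibitem{CLM} J. Chen, X. Li and Z. Ma. Nonconvex matrix completion with linearly parameterized factors. arXiv:2003.13153, 2020.
\bibitem{Chen} Y. Chen. Incoherence-optimal matrix completion. \emph{IEEE Trans. Inform. Theory} 61, 2015.
\bibitem{Chr} P. Christiano. Online local learning via semidefinite programming. arXiv:1403.5287, 2014.
\bibitem{GJZ} R. Ge, C. Jin and Y. Zheng. No spurious local minima in nonconvex low rank problems: a unified geometric analysis. \emph{ICML}, 2017.
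\bibitem{GLM} R. Ge, J. D. Lee and T. Ma. Matrix completion has no spurious local minimum. \emph{NIPS}, 2016.
\bibitem{Gross} D. Gross. Recovering low-rank matrices from few coefficients in any basis. \emph{IEEE Trans. Inform. Theory} 57, 2011.
\bibitem{LW} N. Littlestone and M. Warmuth. Relating data compression and learnability. Technical report, 1986.
\bibitem{McRae} A. D. McRae. Low-rank matrix recovery landscapes beyond RIP with application to rank-one measurements. arXiv:2609.06146, 2026.
\bibitem{MHT} K. Moridomi, K. Hatano and E. Takimoto. Online linear optimization with the log-determinant regularizer. arXiv:1710.10002, 2017.
\bibitem{Tropp} J. A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.
\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{Warren} H. E. Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.} 133, 1968.
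\bibitem{XJZ} M. Xu, R. Jin and Z.-H. Zhou. Speedup matrix completion with side information: application to multi-label learning. \emph{NIPS}, 2013.
\bibitem{Yan} H. Yan, Y. Cao, Y. Tong, Q. Zhang, C. Lu, X. Hu and B. Zhou. Achieving order-optimal matrix completion via nuclear norm minimization. arXiv:2612.05894, 2026.
\bibitem{YM} Y. Yang and C. Ma. Sample-efficient inductive matrix completion with noise and inexact side-information. arXiv:2605.17189, 2026.
\bibitem{ZN} P. Zilber and B. Nadler. Inductive matrix completion: no bad local minima and a fast algorithm. arXiv:2201.13052, 2022.
\end{thebibliography}

\appendix

\section{Proofs of the Auxiliary Results}\label{app:aux}

\subsection{Preliminaries}

The main probabilistic tool is the following one-sided isometry, proved in Appendix~\ref{app:iso}. The dimensions $d_1,d_2$ do not enter the bound.

\begin{proposition}\label{prop:iso}
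Let $\Omega$ contain each element of a finite set $\mathcal I$ independently with probability $p$, and let $m\ge\max\{2,p|\mathcal I|\}$. For $e\in\mathcal I$, fix $\bm g_e\in\R^{d_1}$ and $\bm P_e,\bm P'_e\in\R^{k\times d_2}$ with $\|\bm g_e\|_2,\|\bm P_e\|,\|\bm P'_e\|\le1$. For $z=(\bm v,\bm H)$ with $\bm H$ symmetric, define the linear functions
\[
F_e(z)=\ip{\bm g_e}{\bm v}+\tr(\bm P_e\bm H\bm P_e'^\top),\qquad
w_e(z)=\tr(\bm P_e\bm H\bm P_e^\top)+\tr(\bm P'_e\bm H\bm P_e'^\top).
\]
Let $0<\eps,\delta\le1/2$ and $L=\log(2k)\log(m/\delta)$. With probability at least $1-\delta$, for all $\bm v$, all $\bm H\succeq\bm0$ and all $\vartheta>0$,
\[
\sum_{e\in\Omega}F_e(z)^2\ge(1-\eps)\,p\!\!\sum_{e:\ \max\{w_e(z),|F_e(z)|\}\le\vartheta}\!\!F_e(z)^2-C\eps^{-3}L\big(\|\bm v\|_2^2+\vartheta\tr\bm H\big).
\]
\end{proposition}

We also use a form of the matrix Chernoff inequality. If $\bm0\preceq\bm Y_e\preceq\lambda\bm I$ are independent matrices of order at most $D$, and $0<\eps\le1$, then with probability at least $1-\delta$,
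\begin{equation}\label{eq:chern}
\sum_e\bm Y_e\preceq(1+\eps)\sum_e\mathbb E\bm Y_e+\eps^{-1}\lambda\log(D/\delta)\,\bm I .
\end{equation}
Indeed, \cite[Corollary 3.3 and Lemma 5.8]{Tropp} give
$\mathbb E\tr\exp\big(\frac\eps\lambda\sum\bm Y_e-\frac{\exp(\eps)-1}\lambda\sum\mathbb E\bm Y_e\big)\le D$,
and Markov's inequality applies.

\subsection{Proof of Lemma~\ref{lem:samp}}

We use \eqref{eq:chern} and Proposition~\ref{prop:iso} at most eight times in total, each with $\delta/8$ in place of $\delta$. Consider Model~\ref{m:1} first.

For $\De\in\mathcal V$ we have $\|\bm A_{i,\cdot}\|_2^2\le\ell_1\|\De\|_F^2$ and $\|\bm B_{j,\cdot}\|_2^2\le\ell_2\|\De\|_F^2$. By \eqref{eq:rows}, each of the three linear maps $\De\mapsto\bm H$ in \eqref{eq:up} satisfies
\[
p^{-1}H_{ij}^2\le2\mu\sigma_1(D/m)\|\De\|_F^2 .
\]
Apply \eqref{eq:chern} to the quadratic forms $p^{-1}H_{ij}^2\mathbf 1\{(i,j)\in\Omega\}$ on $\mathcal V$. Since $\dim\mathcal V\le D\le m$, this gives \eqref{eq:up}.

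For \eqref{eq:low}, identify $\mathcal L$ and $\mathcal V$ isometrically with Euclidean spaces, and let $\chi=\max\{\ell_1/\alpha_1^2,\ell_2/\alpha_2^2\}$. For $e=(i,j)$, let $\bm P_e$ be evaluation of row $i$ on $\mathcal L$, divided by $\alpha_1\sqrt\chi$. Let $\bm P'_e$ be evaluation of row $n_1+j$, divided by $\alpha_2\sqrt\chi$. Both are contractions. If $\bm u_1,\dots,\bm u_{r/k}\in\mathcal L$ are the blocks of $\De$, viewed as vectors, take
\[
\bm v=\sqrt\chi\,\De,\qquad \bm H=\chi\sum_l\bm u_l\bm u_l^\top,\qquad\text{so that}\qquad\|\bm v\|_2^2=\tr\bm H=\chi\|\De\|_F^2 .
\]
By \eqref{eq:rows} and \eqref{eq:alpha},
\[
\frac{|T_{ij}|}{\alpha_1\alpha_2}\le\frac{\|\bm A_{i,\cdot}\|_2}{10\alpha_1}+\frac{\|\bm B_{j,\cdot}\|_2}{10\alpha_2}\le\|\bm v\|_2 .
\]
So $\nu T_{ij}/(\alpha_1\alpha_2)=\ip{\bm g_e}{\bm v}$ for a fixed $\bm g_e$ of norm at most one. With these choices,
\[
F_e=\frac{Q_{ij}+\nu T_{ij}}{\alpha_1\alpha_2},\qquad w_e=\frac{\|\bm A_{i,\cdot}\|_2^2}{\alpha_1^2}+\frac{\|\bm B_{j,\cdot}\|_2^2}{\alpha_2^2}.
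\]
Every entry kept by $\Pi$ has $\max\{w_e,|F_e|\}\le2R^2$. Apply Proposition~\ref{prop:iso} with $\vartheta=2R^2$ and multiply by $\alpha_1^2\alpha_2^2/p$. Since
\[
\alpha_1^2\alpha_2^2\chi/p=\max\{\ell_1\alpha_2^2,\ell_2\alpha_1^2\}/p\le100\,\bar\mu\sigma_1D/m,
\]
we obtain \eqref{eq:low}. The second component of $\sF$ is not affected by sampling or by $\Pi$.

Under Model~\ref{m:2}, apply both arguments separately to the entries above and below the diagonal, and add. This proves \eqref{eq:up}. It proves \eqref{eq:low} except for the diagonal entries kept by $\Pi$. Each of these satisfies
\[
(Q_{ii}+\nu T_{ii})^2\le CR^2\max\{\alpha_1^2,\alpha_2^2\}\big(\|\bm A_{i,\cdot}\|_2^2+\|\bm B_{i,\cdot}\|_2^2\big).
\]
Their sum is at most $CR^2(\bar\mu r\sigma_1/n)\|\De\|_F^2\le C\beta R^2\|\De\|_F^2$.\qed

\subsection{Proof of Lemma~\ref{lem:pen}}

We argue row by row, and by scaling take the relevant $\alpha_i$ to be $1$. Let $\bm w$ and $\bm u$ be corresponding rows of $\bm W$ and $\De$, so that $\|\bm w\|_2\le1/10$. Put $s=\|\bm w+\bm u\|_2$. If $s\le1$, the row is not heavy and contributes nothing.

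If $s>1$, then $\|\bm u\|_2\ge9/10$, whence $\ip{\bm w+\bm u}{\bm u}\ge\frac89\|\bm u\|_2^2$. The function $(\|\cdot\|_2-1)^q$ has gradient $q(s-1)^{q-1}(\bm w+\bm u)/s$. Its Hessian eigenvalues are $q(q-1)(s-1)^{q-2}$ and $q(s-1)^{q-1}/s$. So the row contributes to $K_2/\gamma$ at most
\[
q^2(s-1)^{q-2}\Big(1-\frac83\cdot\frac{s-1}s\Big)\|\bm u\|_2^2 .
\]
This is positive only for $s<8/5$, where it is at most $q^2(3/5)^{q-2}\|\bm u\|_2^2\le6\|\bm u\|_2^2$. For a heavy row, $s-1\ge R-11/10\ge R/2$ and the bracket is at most $-1/3$. The contribution is then at most $-(R/2)^{q-2}\|\bm u\|_2^2$.\qed

\subsection{Proof of Lemma~\ref{lem:heavy}}

A subscript $\mathrm h$ means that only the rows at heavy positions are kept, and a prime means that they are set to zero. Thus $\|\bm W_{\mathrm h}\|_F^2\le\|\De_{\mathrm h}\|_F^2=h$.

\paragraph{Claim (i).}
We have $\Pi\sQ=\sQ(\De')+(\bm0,\frac12\De_{\mathrm h}^\top\bm J\De_{\mathrm h})$. By \eqref{eq:id}, $\|\De'^\top\De'\|_F\le2x+h$. Adding $\De_{\mathrm h}^\top\De_{\mathrm h}$ proves (i).

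\paragraph{Spectral truncation.}
Squaring (i) would give an error quadratic in $h$, which the penalty cannot absorb. We therefore truncate the spectrum of $\bm G$ at $t=\sigma_1/\eps^2$. Let $g_i$ be the eigenvalues of $\bm G$. Let $\bm\Psi$ have the same eigenvectors, with eigenvalues $t/\max\{g_i,t\}$. Put
\begin{equation}\label{eq:tail}
\omega=\tr(\bm G^2\bm\Psi)=\sum_ig_i\min\{g_i,t\},\qquad\text{so that}\qquad\sum_{g_i>t}g_i\le\omega/t .
\end{equation}
Note that $\err=\eps\cE+th/\eps$. We first show that
\begin{equation}\label{eq:omega}
\eps\omega\le C\,\err\qquad\text{and}\qquad\omega\le4x^2+C\,\err .
\end{equation}

Let $\bm H=\bm A\bm\Psi\bm B^\top$ and $\bm\Gamma=\De^\top\bm J\De$. Substituting $2\bm A^\top\bm A=\bm G+\bm\Gamma$ and $2\bm B^\top\bm B=\bm G-\bm\Gamma$ gives
\[
8\ip{\bm Q}{\bm H}-4\|\bm H\|_F^2+\|\bm\Gamma\|_F^2=\tr\big(\bm G^2(2\bm\Psi-\bm\Psi^2)\big)+\|(\bm I-\bm\Psi)^{1/2}\bm\Gamma(\bm I-\bm\Psi)^{1/2}\|_F^2\ge\omega .
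\]
On the other hand,
\[
4x^2=4\|\bm A'\bm B'^\top\|_F^2+\|\bm\Gamma\|_F^2\ge8\ip{\bm A'\bm B'^\top}{\bm H}-4\|\bm H\|_F^2+\|\bm\Gamma\|_F^2 .
\]
As $\bm Q-\bm A'\bm B'^\top=\bm A_{\mathrm h}\bm B^\top+\bm A'\bm B_{\mathrm h}^\top$, it follows that
\[
\omega\le4x^2+8\|\bm A_{\mathrm h}\|_F\|\bm H\bm B\|_F+8\|\bm B_{\mathrm h}\|_F\|\bm H^\top\bm A'\|_F .
\]
Both $\bm B^\top\bm B$ and $\bm A^\top\bm A'=\bm A'^\top\bm A'$ lie between $\bm0$ and $\bm G$. Each can thus be written as $\bm G^{1/2}\bm E\bm G^{1/2}$ with $\|\bm E\|\le1$. In the eigenbasis of $\bm G$,
\[
\|\bm\Psi^{1/2}\bm G^{1/2}\bm E\bm G^{1/2}\|_F^2=\sum_{i,j}\min\{g_i,t\}\,g_jE_{ij}^2\le\sum_{i,j}\big(g_i\min\{g_i,t\}+g_j\min\{g_j,t\}\big)E_{ij}^2\le2\omega .
\]
Since $\|\De\bm\Psi^{1/2}\|^2\le t$, both $\|\bm H\bm B\|_F$ and $\|\bm H^\top\bm A'\|_F$ are at most $\sqrt{2t\omega}$. Hence $\omega\le4x^2+16\sqrt{th\omega}$. This gives $\omega\le C(x^2+th)$, which implies the first part of \eqref{eq:omega}. The second part then follows from $\sqrt{th\omega}\le\eps\omega+th/\eps$.

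\paragraph{Claim (ii).}
The heavy rows of $\bm T$ form the matrix $\bm A_{\mathrm h}\bm V^\top+\bm U_{\mathrm h}\bm B^\top$. We have $\|\bm A_{\mathrm h}\bm V^\top\|_F^2\le\sigma_1h$. By \eqref{eq:tail},
\[
\|\bm U_{\mathrm h}\bm B^\top\|_F^2\le\ip{\bm U_{\mathrm h}^\top\bm U_{\mathrm h}}{\bm G}\le t\|\bm U_{\mathrm h}\|_F^2+\sigma_1\omega/t\le th+\eps^2\omega .
\]
The heavy columns are treated in the same way, and \eqref{eq:omega} gives (ii).

\paragraph{Claim (iii).}
Let $\De_0=\De\bm\Psi^{1/2}$ and $\De_1=\De-\De_0$. Then $\|\De_0\|^2\le t$, and $\De_1$ has singular values $(\sqrt{g_i}-\sqrt t)_+$. By \eqref{eq:tail}, both $\|\De_1\|_F^2$ and $\sqrt t\,\|\De_1\|_*$ are at most $\omega/t$. With $y_0=\ip{\sT(\De_0)}{\sQ(\De_0)}$,
\[
y-y_0=\ip{\sT(\De_1)}{\Pi\sQ}+\ip{\sT(\De_0)}{\Pi(\sQ-\sQ(\De_0))}-\ip{\sT(\De_0)}{\sQ(\De_0)-\Pi\sQ(\De_0)} .
\]
We bound the three terms in absolute value.
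\begin{itemize}
\item Since $\|\sT(\De_1)\|_F\le C\sqrt{\sigma_1\omega/t}=C\eps\sqrt\omega$, the first is at most $C\eps x\sqrt\omega$.
\item Both components of $\sT(\De_0)$ have spectral norm at most $C\sqrt{\sigma_1t}=C\eps t$. The components of $\sQ-\sQ(\De_0)$ are $\bm A(\bm I-\bm\Psi)\bm B^\top$ and $\frac12(\De_0^\top\bm J\De_1+\De_1^\top\bm J\De_0+\De_1^\top\bm J\De_1)$. Both have nuclear norm at most $C\omega/t$, and $\Pi$ does not increase it. So the second term is at most $C\eps\omega$.
\item We have $\|\sQ(\De_0)-\Pi\sQ(\De_0)\|_F^2\le th$. So the third term is at most $(\|\sT\|_F+C\eps\sqrt\omega)\sqrt{th}$.
\end{itemize}
By \eqref{eq:omega} and Young's inequality, $|y-y_0|\le C\,\err$.

By \eqref{eq:id}, $2y_0=\ip{\bm S}{\bm G_0}$ with $\bm G_0=\bm G\bm\Psi^{3/2}$. Here $\bm0\preceq\bm G_0\preceq\bm G$ and $\|\bm G_0\|_F^2\le\omega$. Alignment gives $\ip{\bm\Sigma}{\bm G}\ge\ip{\bm\Sigma}{\bm G_0}\ge-2y_0$. Using \eqref{eq:id} again,
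\[
\|\sT\|_F^2+(1+u)y_0+\frac{u^2}8\,\omega\ge\frac12\Big\|\bm S+\frac u2\bm G_0\Big\|_F^2\ge0 .
\]
Replacing $y_0$ by $y$ and $\omega$ by $4x^2$ costs at most $C\,\err$, which proves (iii).\qed

\section{Proof of Proposition~\ref{prop:iso}}\label{app:iso}

We describe each level set of $(|F_e(z)|)_e$ by a short word. A single potential bounds the lengths of the words at all levels together, so summing over levels costs no further logarithm.

\paragraph{Step 1: normalization.}
It suffices to treat $\vartheta=1$, with the error term $C\eps^{-3}L(\|\bm v\|_2^2+\tr\bm H+1)$. Indeed, let $\Gamma=\|\bm v\|_2^2+\vartheta\tr\bm H$, which we may assume positive. Applying the normalized statement to $z/\vartheta$ gives the proposition with $\Gamma+\vartheta^2$ in place of $\Gamma$. This is enough when $\vartheta^2\le4\Gamma$. Otherwise $\tr\bm H\le\sqrt\Gamma/2$, so $\max\{w_e(z),|F_e(z)|\}\le2\sqrt\Gamma$ for every $e$. We then use the smaller threshold $2\sqrt\Gamma$ instead of $\vartheta$.

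From now on, let $\widetilde F_e(z)=|F_e(z)|$ if $\max\{w_e(z),|F_e(z)|\}\le1$, and $\widetilde F_e(z)=0$ otherwise.

\paragraph{Step 2: the potential.}
On the cone $\mathcal C=\{(\bm v,\bm H):\bm H\succeq\bm0\}$ define
\[
\Phi(\bm v,\bm H)=\|\bm v\|_2^2+\int_{1/k}^8\big(s^{-1}\tr\bm H-\log\det(\bm I+\bm H/s)\big)\,ds .
\]
This function is smooth, strictly convex and coercive, and
\begin{equation}\label{eq:range}
0\le\Phi(\bm v,\bm H)\le\|\bm v\|_2^2+\log(8k)\tr\bm H .
\end{equation}
We claim that if $z\in\mathcal C$ and $w_e(z)\le3$, then for every direction $\zeta=(\bm u,\bm E)$ with $\bm E$ symmetric,
\begin{equation}\label{eq:hess}
\nabla^2\Phi(z)[\zeta,\zeta]\ge c\big(F_e(\zeta)^2+w_e(\zeta)^2\big).
\end{equation}

The left side is $2\|\bm u\|_2^2+\mathcal J$, where $\mathcal J=\int_{1/k}^8\tr\big[((s\bm I+\bm H)^{-1}\bm E)^2\big]ds$. Let $\bm P=2^{-1/2}[\bm P_e;\bm P'_e]$, $\bar{\bm H}=\bm P\bm H\bm P^\top$ and $\bar{\bm E}=\bm P\bm E\bm P^\top$. Since $\|\bm P\|\le1$, we have $\bm P(s\bm I+\bm H)\bm P^\top\preceq s\bm I+\bar{\bm H}$. Thus $(s\bm I+\bar{\bm H})^{-1/2}\bm P(s\bm I+\bm H)^{1/2}$ is a contraction, which means that
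\[
(s\bm I+\bm H)^{-1}\succeq\bm P^\top(s\bm I+\bar{\bm H})^{-1}\bm P .
\]
The map $\bm Y\mapsto\tr(\bm Y\bm E\bm Y\bm E)$ is monotone on positive semidefinite matrices. Work in an eigenbasis of $\bar{\bm H}$, whose eigenvalues $\lambda_1,\dots,\lambda_{2k}$ sum to $w_e(z)/2\le3/2$. Put $x_{ij}=\lambda_i+\lambda_j+1/k\le4$. Integrating only over $[x_{ij},2x_{ij}]$ gives
\[
\mathcal J\ge\sum_{i,j}\bar E_{ij}^2\int_{1/k}^8\frac{ds}{(s+\lambda_i)(s+\lambda_j)}\ge\sum_{i,j}\frac{\bar E_{ij}^2}{9x_{ij}} .
\]
Any $2k\times2k$ contraction $\bm O$ has $\sum_{i,j}O_{ij}^2x_{ij}\le2\tr\bar{\bm H}+2\le5$. By Cauchy--Schwarz, $\ip{\bm O}{\bar{\bm E}}^2\le45\,\mathcal J$. Both $w_e(\zeta)/2$ and $\tr(\bm P_e\bm E\bm P_e'^\top)$ are of the form $\ip{\bm O}{\bar{\bm E}}$, with $\bm O$ the identity or the swap of the two blocks. This proves \eqref{eq:hess}.

We will use \eqref{eq:hess} as follows. Let $z_0$ minimize $\Phi$ over a convex subset of $\mathcal C$ that contains $z_1$. Let $[z',z'']$ be a subsegment of $[z_0,z_1]$ on which $w_e\le3$. Then
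\begin{equation}\label{eq:gain}
\Phi(z_1)-\Phi(z_0)\ge c\big(F_e(z''-z')^2+w_e(z''-z')^2\big).
\end{equation}
To see this, put $\phi(s)=\Phi(z_0+s(z_1-z_0))$. As $\phi'(0)\ge0$, we have $\phi(1)-\phi(0)\ge\int_0^1(1-s)\phi''(s)\,ds$. Now use \eqref{eq:hess} and the bound $\int_I(1-s)\,ds\ge|I|^2/2$ for intervals $I\subset[0,1]$.

\paragraph{Step 3: coding the level sets.}
Fix $\mathcal S\subset\mathcal I$ and put $\tau_j=(1-\eps)^j$. Consider words in an alphabet of $4|\mathcal S|+1$ letters: one separator, and four letters for each $e\in\mathcal S$. After the $j$-th separator, the four letters of $e$ stand for the closed convex constraints
\[
w_e\le1,\qquad F_e\ge\tau_j,\qquad F_e\le-\tau_j,\qquad|F_e|\le\tau_{j+2}.
\]
A word with $j$ separators is decoded as follows. Let $\hat z$ be the unique minimizer of $\Phi$ on $\mathcal C$ under all the constraints of the word, and output
\[
\mathcal A=\{e\in\mathcal S:\ w_e(\hat z)\le2,\ |F_e(\hat z)|\ge\tau_{j+1}\}.
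\]
If the constraints are infeasible, output the empty set.

Given $z\in\mathcal C$, we build a word whose constraints are all satisfied by $z$. At stage $j=1,2,\dots$ we append a separator, and then further letters until the decoded set $\mathcal A_j$ satisfies
\begin{equation}\label{eq:sand}
\{e\in\mathcal S:\widetilde F_e(z)\ge\tau_j\}\subset\mathcal A_j\subset\{e\in\mathcal S:|F_e(z)|\ge\tau_{j+2}\}.
\end{equation}
While \eqref{eq:sand} fails, some $e\in\mathcal S$ falls under one of three cases.
\begin{enumerate}
\item $\widetilde F_e(z)\ge\tau_j$ and $w_e(\hat z)>2$. Append $w_e\le1$.
\item $\widetilde F_e(z)\ge\tau_j$, $w_e(\hat z)\le2$ and $|F_e(\hat z)|<\tau_{j+1}$. Append whichever of $\pm F_e\ge\tau_j$ holds at $z$.
\item $|F_e(z)|<\tau_{j+2}$, $w_e(\hat z)\le2$ and $|F_e(\hat z)|\ge\tau_{j+1}$. Append $|F_e|\le\tau_{j+2}$.
\end{enumerate}
Let $\hat z^+$ be the new minimizer, and apply \eqref{eq:gain} to $[\hat z,\hat z^+]$. In the first case use the subsegment on which $w_e$ goes from $2$ to $1$. In the other cases, if $w_e(\hat z^+)>3$, use the subsegment on which $w_e$ goes from $2$ to $3$. If $w_e(\hat z^+)\le3$, use the whole segment, along which $F_e$ changes by at least $\eps\tau_{j+1}$.

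In every case $\Phi(\hat z^+)-\Phi(\hat z)\ge c\eps^2\tau_j^2$. The minimum never exceeds $\Phi(z)$. So each stage terminates, and the numbers $l_j$ of letters appended at stage $j$, separator included, satisfy
\begin{equation}\label{eq:len}
\sum_{j\ge1}l_j\tau_j^2\le\eps^{-1}+C\eps^{-2}\Phi(z).
\end{equation}
The set $\mathcal A_j$ is decoded from a word of length $l_1+\dots+l_j$.

\paragraph{Step 4: comparison with an independent sample.}
Let $\Omega'$ be an independent copy of $\Omega$, and take $\mathcal S=\Omega\cup\Omega'$. By Markov's inequality, $|\mathcal S|\le8m/\delta$ except with probability $\delta/4$. Condition on $\mathcal S$ and on $\Omega\cap\Omega'$. Each remaining element of $\mathcal S$ belongs to $\Omega$ or to $\Omega'$ according to an independent fair coin. So for fixed $\mathcal A\subset\mathcal S$,
\[
\mathbb E\exp\big(\eps(|\mathcal A\cap\Omega'|-|\mathcal A\cap\Omega|)\big)\le\exp(\eps^2|\mathcal A|/2).
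\]
Since $|\mathcal A|\le|\mathcal A\cap\Omega|+|\mathcal A\cap\Omega'|$, we get $(1-\eps)|\mathcal A\cap\Omega'|\le|\mathcal A\cap\Omega|+s/\eps$ except with probability $\exp(-s)$.

Allot failure probability $(\delta/4)(8|\mathcal S|+2)^{-l}$ to each word of length $l\ge1$. These sum to at most $\delta/4$. Hence, with probability at least $1-\delta/2$ over $(\Omega,\Omega')$, for all $z\in\mathcal C$ and all $j\ge1$,
\[
(1-\eps)|\mathcal A_j\cap\Omega'|\le|\mathcal A_j\cap\Omega|+C\eps^{-1}(l_1+\dots+l_j)\log(m/\delta).
\]
Multiply by $\tau_j^2-\tau_{j+1}^2$ and sum over $j$. By \eqref{eq:sand} and $\widetilde F_e\le1$, each $e\in\mathcal S$ satisfies
\[
(1-\eps)^2\widetilde F_e(z)^2\le\sum_{j\ge1}(\tau_j^2-\tau_{j+1}^2)\mathbf 1\{e\in\mathcal A_j\}\le(1-\eps)^{-4}F_e(z)^2 .
\]
Moreover, $\sum_j(\tau_j^2-\tau_{j+1}^2)(l_1+\dots+l_j)=\sum_jl_j\tau_j^2$. With \eqref{eq:len}, we conclude that on this event, for all $z\in\mathcal C$,
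\begin{equation}\label{eq:ghost}
(1-\eps)^7\sum_{e\in\Omega'}\widetilde F_e(z)^2\le\sum_{e\in\Omega}F_e(z)^2+C_5\eps^{-3}\big(1+\Phi(z)\big)\log(m/\delta).
\end{equation}

\paragraph{Step 5: removing the independent sample.}
For fixed $z$, the sum $\sum_{e\in\Omega'}\widetilde F_e(z)^2$ has mean $M(z)=p\sum_{e\in\mathcal I}\widetilde F_e(z)^2$ and variance at most $M(z)$. By Chebyshev's inequality, with probability at least $3/4$ it is at least
\[
M(z)-2\sqrt{M(z)}\ge(1-\eps)M(z)-1/\eps .
\]
Call $\Omega$ bad if, for some $z\in\mathcal C$, the number $(1-\eps)^7\big((1-\eps)M(z)-1/\eps\big)$ exceeds the right side of \eqref{eq:ghost}. For each bad $\Omega$, fix such a $z$. Then \eqref{eq:ghost} fails with conditional probability at least $3/4$. So $\Omega$ is bad with probability at most $2\delta/3$.

If $\Omega$ is not bad, \eqref{eq:range} gives the normalized statement of Step 1 with $(1-\eps)^8\ge1-8\eps$ in place of $1-\eps$. Replacing $\eps$ by $\eps/8$ completes the proof.\qed

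\end{document}
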